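\documentclass{article}
\title{Finitary codings for ferromagnets with continuous symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sel}{sel}

\begin{document}
\maketitle

\begin{abstract}
Place a unit vector of $\R^N$, $N\in\{2,3,4\}$, at each site of $\Z^d$, and let the vectors interact through a summable ferromagnetic pair potential. We show that this model has a Gibbs measure which is a finitary factor of an IID process if and only if its spontaneous magnetization vanishes. This extends a theorem of van den Berg and Steif from the Ising model to the XY, Heisenberg and $O(4)$ models. In particular, the planar XY model is a finitary factor of IID throughout the Berezinskii--Kosterlitz--Thouless phase, where the coding radius can have a power-law tail but cannot have a finite mean. We also show that the plus state is a factor of IID at every temperature.
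\end{abstract}

\section{Introduction}

Fix $d\ge1$ and $N\in\{2,3,4\}$. Let $(J_{xy})_{x,y\in\Z^d}$ be non-negative, symmetric and translation-invariant coupling constants, with $J_{xx}=0$ and $\sum_y J_{0y}<\infty$. The inverse temperature is absorbed into $J$. A Gibbs measure of the spin $O(N)$ model is the law of a field $S=(S_x)_{x\in\Z^d}$ of unit vectors in $\R^N$ such that, for every finite $\Lambda$, the conditional law of $S_\Lambda$ given the remaining spins has density proportional to
\[ \exp\Big(\sum_{\{x,y\}\cap\Lambda\neq\emptyset} J_{xy}\,S_x\cdot S_y\Big) \]
with respect to the uniform measure. The cases $N=2$ and $N=3$ are the XY model and the classical Heisenberg model. Write $\mu^+_\Lambda$ for this conditional law when all spins outside $\Lambda$ equal the first basis vector $e_1$, and set
\[ \Lambda_n:=[-n,n]^d\cap\Z^d,\qquad m_n:=\mu^+_{\Lambda_n}(S_0\cdot e_1). \]
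The sequence $(m_n)$ is non-negative and non-increasing (see Lemma~\ref{lem:mag}), and its limit $m_*$ is the spontaneous magnetization.

For the Ising model, the plus state is always a factor of an IID process (Ornstein and Weiss; see~\cite{adams}), and van den Berg and Steif~\cite{bs} showed that it is a \emph{finitary} factor exactly when the spontaneous magnetization vanishes. We ask whether the same characterization holds when the symmetry is continuous. The main test case is the planar XY model. It is never magnetized, but at low temperature it enters the Berezinskii--Kosterlitz--Thouless (BKT) phase~\cite{fs}, in which correlations are not summable. We show that magnetization is the only obstruction.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}[(i)]
\item $m_*=0$.
\item Some Gibbs measure is a finitary factor of an IID process.
\item There is exactly one translation-invariant Gibbs measure.
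\end{enumerate}
\end{thm}

The coding in (ii) produces the exact value of each spin after reading finitely many inputs. Its radius is controlled by the decay of $m_n$.

\begin{thm}\label{thm:tails}
If $m_n=O(n^{-a})$ for some $a>0$, then the coding can be chosen so that its radius $R$ satisfies $\P(R>n)=O(n^{-a'})$ for some $a'>0$. If $m_n$ decays exponentially, then it can be chosen so that $R$ has exponential tail.
\end{thm}

In the plane this applies at all temperatures. Below, $\beta_c\in(0,\infty)$ is the BKT point of the nearest-neighbor XY model, at which exponential decay of correlations ends.

\begin{corollary}\label{cor:plane}
Let $d=2$ and let $J$ have finite range. Then the unique translation-invariant Gibbs measure is a finitary factor of an IID process, with $\P(R>n)=O(n^{-a})$ for some $a>0$. For the nearest-neighbor XY model with coupling $\beta\ge\beta_c$, every finitary coding satisfies
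\[ \P(R>n)\ge\frac1{24(2n+1)}\qquad\text{for all }n\ge0. \]
\end{corollary}

When $m_*>0$, as happens at low temperature for the nearest-neighbor model in $d\ge3$~\cite{fss}, a non-finitary coding still exists.

\begin{thm}\label{thm:ordered}
For every $J$, the measures $\mu^+_{\Lambda_n}$ converge weakly to a Gibbs measure $\mu^+$, and $\mu^+$ is a factor of an IID process.
\end{thm}

\subsection{Discussion and proof overview}

A field $X$ on $\Z^d$ is a \textbf{factor of IID} if it has the law of $F(\xi)$, where $\xi=(\xi_x)_{x\in\Z^d}$ is IID with values in a standard Borel space, and $F$ is measurable and commutes with translations. It is a \textbf{finitary factor of IID (FFIID)} if, in addition, the filtration $\sigma(\xi_x:x\in\Lambda_n)$ has an almost surely finite stopping time $R$, called a coding radius, such that $F(\xi)_0$ is measurable with respect to the stopped $\sigma$-algebra.

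The closest earlier result is due to D'Alimonte and Lammers~\cite{dl}. They treat the nearest-neighbor XY model in its disordered phase, where $m_n$ decays exponentially. Using coupling from the past, they construct a coding whose \emph{volume} has exponential tail, which in that phase is stronger than what we prove. To our knowledge, no finitary coding was known in the BKT phase, and none was known for $N=3,4$ outside perturbative regimes. Harel and Spinka~\cite{hs} proved a general theorem for monotone models with discrete spins, which covers long-range Ising models, that is, the case $N=1$ of our setting. Exponential decay in the planar Heisenberg model was established recently (see~\cite{dhy}); we do not use it.

The main content of Theorem~\ref{thm:main} is that (i) implies (ii). That (ii) implies (iii) is the large deviation argument of~\cite{bs} (see also~\cite{ms,bmr}). For $N=2$, the implication from (i) to (iii) goes back to~\cite{bfl,mmp}.

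There are two difficulties in constructing the coding. The sphere carries no order for which the model is monotone. Also, with continuous spins, an upper and a lower approximation may converge to each other without ever being equal, and the assumption $m_*=0$ provides no rate with which to force them to meet.

For the first difficulty, split the coordinates into two blocks of size at most two, and write $S_x=(\sin\theta_x\,u_x,\cos\theta_x\,w_x)$ with unit vectors $u_x$ and $w_x$. Ginibre's inequalities imply that the field $\theta$ is monotone. This splitting appears in work of Dunlop~\cite{dunlop}, and monotonicity of this type was established by Chayes~\cite{chayes} and by Campbell and Chayes~\cite{cc}. Given $\theta$, the fields $u$ and $w$ are ferromagnets with fewer components and random couplings, so we can repeat the procedure until only Ising spins remain. A reflection argument, based on Wolff's embedding~\cite{wolff}, shows that the magnetization controls the gap between the largest and smallest versions of $\theta$. We show that it also controls the magnetizations of the two random ferromagnets, which lets the recursion continue.

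For the second difficulty, we use no dynamics. We visit the sites once, in a random order, and sample each $\theta_x$ from its conditional law by selecting a point of a Poisson process attached to $x$. This way of coupling many distributions is used in~\cite{le,as}. It is monotone for the likelihood ratio order. Moreover, whatever happens elsewhere, the value selected at $x$ belongs to a \emph{finite} list which is determined at $x$. Monotone approximations are therefore eventually constant, and exact agreement requires no rate of convergence.

For Theorem~\ref{thm:ordered} we use the same construction. The additional step is to show that, even when $m_*>0$, the random ferromagnets in directions orthogonal to $e_1$ are unmagnetized.

The restriction $N\le4$ comes from Ginibre's inequalities, which we apply to each of the two blocks.

\bigskip
\noindent\textbf{Open problems.}
\begin{enumerate}
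\item Does Theorem~\ref{thm:main} hold for $N\ge5$?
\item When $m_*>0$, is the field of inner products of neighboring spins under $\mu^+$ FFIID? For the Ising model, see~\cite{rs}.
\end{enumerate}

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:sampling} constructs a simultaneous sampling of all finite systems and proves its comparison properties. Section~\ref{sec:coding} contains the proofs of the results stated above.

\section{Monotone sampling}\label{sec:sampling}

In this section we also allow $N=1$. Let $e^+:=e_1$. For $N=1$, let $e^-:=-e_1$. For $N=2,3,4$, let $(N_1,N_2)$ be $(1,1)$, $(2,1)$, $(2,2)$, respectively, and let $e^-:=e_{N_1+1}$.

A \textbf{system} $\cT=(\Lambda,K,h^+,h^-)$ consists of a finite set $\Lambda\subset\Z^d$, couplings $K_{xy}\ge0$ on pairs of distinct sites of $\Lambda$, and fields $h^\pm_x\ge0$. It defines the spin measure with weight
\[ \exp\Big(\sum_{\{x,y\}\subset\Lambda}K_{xy}\,S_x\cdot S_y+\sum_{x\in\Lambda}(h^+_xe^++h^-_xe^-)\cdot S_x\Big). \]
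We denote the partition function by $Z(\cT)$ and the expectation by $\av{\cdot}_\cT$.

For $N\ge2$, write $S_x=(\sin\theta_x\,u_x,\cos\theta_x\,w_x)$, where $\theta_x\in I:=[0,\frac\pi2]$, and $u_x\in\R^{N_1}$ and $w_x\in\R^{N_2}$ are unit vectors. Under the uniform measure, these three variables are independent, $u_x$ and $w_x$ are uniform, and the law $\rho$ of $\theta_x$ has a bounded density. Under $\cT$ and given $\theta$, the fields $u$ and $w$ are independent, with the laws of the $N_1$- and $N_2$-component systems
\[ \cT^1[\theta]:=(\Lambda,K_{xy}\sin\theta_x\sin\theta_y,\,h^+_x\sin\theta_x,\,0),\qquad
\cT^2[\theta]:=(\Lambda,K_{xy}\cos\theta_x\cos\theta_y,\,h^-_x\cos\theta_x,\,0). \]
Thus the density of $\theta$ with respect to $\rho^\Lambda$ is proportional to
\[ f_\cT(\theta):=Z(\cT^1[\theta])\,Z(\cT^2[\theta]). \]
For $N=1$, we set $\theta_x:=S_x\in I:=\{-1,1\}$, let $\rho$ be uniform on $I$, and let $f_\cT$ be the weight itself.

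The recursion will produce infinite systems whose couplings are known only in a finite window. We therefore keep track of a bound on the interaction across the boundary of each window. Fix $B<\infty$. A \textbf{ferromagnet} $\cM=(V,K,b)$ consists of a set $V\subset\Z^d$, couplings $K_{xy}\ge0$ on pairs in $V$, and numbers $b^W_x\ge0$, for finite $W\subset V$ and $x\in W$, such that
\begin{equation}\label{eq:consistent}
b^{W'}_x+\sum_{y\in W'\setminus W}K_{xy}\le b^W_x\le B\qquad\text{whenever }x\in W\subset W'.
\end{equation}
Our model is the ferromagnet $\cJ:=(\Z^d,J,b)$ with $b^W_x:=\sum_{y\notin W}J_{xy}$. In this section, constants $C$ depend only on $B$. For finite $W\subset V$, define
\[ \cM^+_W:=(W,K,b^W,0),\qquad \cM^-_W:=(W,K,0,b^W),\qquad m_x(\cM,W):=\av{S_x\cdot e_1}_{\cM^+_W}. \]
A system $\cT=(\Lambda,K',h^+,h^-)$ \textbf{extends} $(\cM,W)$ if $W\subset\Lambda$, $K'=K$ on pairs in $W$, and
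\[ h^+_x+h^-_x+\sum_{y\in\Lambda\setminus W}K'_{xy}\le b^W_x\qquad\text{for all }x\in W. \]
We do not require $\Lambda\subset V$. By~\eqref{eq:consistent}, a system extending $(\cM,W')$ also extends $(\cM,W)$ for every $W\subset W'$. In particular, $\cM^\pm_{W'}$ extends $(\cM,W)$. Taking $W=\{x\}$, we see that the fields and couplings at $x$ in such a system sum to at most $B$.

For $N\ge2$ and $\theta\in I^V$, let
\[ \cM^1[\theta]:=(V,K_{xy}\sin\theta_x\sin\theta_y,\,b^W_x\sin\theta_x), \]
and define $\cM^2[\theta]$ in the same way with cosines. These are ferromagnets with $N_1$ and $N_2$ components. Directly from the definitions, for $j=1,2$,
\begin{equation}\label{eq:inherit}
\cT\text{ extends }(\cM,W)\ \text{ and }\ \theta'=\theta\text{ on }W\quad\implies\quad\cT^j[\theta']\text{ extends }(\cM^j[\theta],W).
\end{equation}

We use the Griffiths--Ginibre inequalities~\cite{ginibre} in the following form. Call an observable \emph{basic} if it is a finite product $\prod_{x\in A}S_x$ when $N=1$, or if it is $\cos(\sum_{x\in A}k_x\varphi_x)$ when $N=2$, where $k_x\in\Z$ and $S_x=(\cos\varphi_x,\sin\varphi_x)$. If $N\le2$ and $h^-=0$, then basic observables have non-negative expectations and non-negative covariances. Hence their expectations are non-decreasing in $K$ and $h^+$, and all first and second derivatives of $\log Z$ in these parameters are non-negative. If such a system $\cT$ extends $(\cM,W)$, then
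\begin{equation}\label{eq:freeze}
\av{O}_\cT\le\av{O}_{\cM^+_W}\qquad\text{for every basic }O,
\end{equation}
where on the right the spins outside $W$ are set to $e_1$. To see this, send the fields on $\Lambda\setminus W$ to infinity, and then raise the resulting fields on $W$ to $b^W$.

For positive functions $f,g$ on $I^W$, write $f\preceq g$ if
\[ f(\alpha)\,g(\alpha')\le f(\alpha\wedge\alpha')\,g(\alpha\vee\alpha')\qquad\text{for all }\alpha,\alpha'\in I^W. \]

\begin{lemma}\label{lem:holley}
Suppose that $\cT=(\Lambda,K',h^+,h^-)$ extends $(\cM,W)$. Then for every $\zeta\in I^{\Lambda\setminus W}$,
\[ f_{\cM^-_W}\preceq f_\cT(\cdot,\zeta)\preceq f_{\cM^+_W}. \]
\end{lemma}
\begin{proof}
Write $f:=f_\cT(\cdot,\zeta)$ and $f^\pm:=f_{\cM^\pm_W}$. It suffices to show that $f\preceq f$ and that $f^+/f$ and $f/f^-$ are non-decreasing. For $N=1$ this is clear, since $f$ is a ferromagnetic Ising weight on $W$ whose field at $x$ lies in $[-b^W_x,b^W_x]$.

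Let $N\ge2$. As functions of $\theta$, the parameters of $\cT^1[\theta]$ have non-negative first derivatives, and those of $\cT^2[\theta]$ have non-positive first derivatives. In both cases, the mixed derivatives $\partial_x\partial_y$ with $x\ne y$ are non-negative. The chain rule and Ginibre's inequalities give $\partial_x\partial_y\log f\ge0$ for $x\neq y$, so that $f\preceq f$.

For $x\in W$, we have $\partial_x\log f=A_x\cos\theta_x-A'_x\sin\theta_x$, where
\begin{align*}
A_x&:=\sum_{y\in\Lambda\setminus\{x\}}K'_{xy}\sin\theta_y\,\av{u_x\cdot u_y}_{\cT^1[\theta]}+h^+_x\av{u_x\cdot e_1}_{\cT^1[\theta]},\\
A'_x&:=\sum_{y\in\Lambda\setminus\{x\}}K'_{xy}\cos\theta_y\,\av{w_x\cdot w_y}_{\cT^2[\theta]}+h^-_x\av{w_x\cdot e_1}_{\cT^2[\theta]}.
\end{align*}
We compare these with the same quantities for $\cM^+_W$. Apply~\eqref{eq:freeze} to each expectation in $A_x$. The terms with $y\notin W$ and the field term then become multiples of the magnetization at $x$, with total coefficient at most $b^W_x$. Hence $A_x$ is at most its value for $\cM^+_W$. In $A'_x$, discard the terms with $y\notin W$ and the field term, which are non-negative. Then set to zero all fields of $\cT^2[\theta]$ and all its couplings between $W$ and $\Lambda\setminus W$. This shows that $A'_x$ is at least its value for $\cM^+_W$. Therefore $f^+/f$ is non-decreasing. Exchanging the roles of the two blocks gives the claim for $f/f^-$.
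\end{proof}

We next describe how a single value is sampled. Let $\Pi$ be a Poisson process on $I\times(0,\infty)$ with intensity $\rho\otimes\mathrm{Leb}$, and let $s_0$ be the least second coordinate of its points. For a positive continuous function $g$ on $I$, let $\sel(\Pi,g)$ be the first coordinate of the point $(t,s)\in\Pi$ minimizing $s/g(t)$, with ties resolved in favor of the largest $t$. Define the finite set
\[ \cC(\Pi):=\{t:(t,s)\in\Pi\text{ for some }s\le e^{2B}s_0\}. \]

\begin{lemma}\label{lem:select}
The selection rule has the following properties.
\begin{enumerate}[(a)]
\item For fixed $g$, the law of $\sel(\Pi,g)$ is proportional to $g\,d\rho$.
\item If $g'/g$ is non-decreasing, then $\sel(\Pi,g)\le\sel(\Pi,g')$.
\item If $\max g\le e^{2B}\min g$, then $\sel(\Pi,g)\in\cC(\Pi)$.
\item If $N\ge2$, then the probability that two distinct elements of $\cC(\Pi)$ are within distance $\delta$ is at most $C\delta$.
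\end{enumerate}
\end{lemma}
\begin{proof}
The points $(t,s/g(t))$ form a Poisson process of intensity $g\,d\rho\otimes\mathrm{Leb}$, which gives (a). For (b), let $(t,s)$ and $(t',s')$ be the points selected for $g$ and $g'$. If $t'<t$, then
\[ \frac{s}{g'(t)}=\frac{s}{g(t)}\cdot\frac{g(t)}{g'(t)}\le\frac{s'}{g(t')}\cdot\frac{g(t')}{g'(t')}=\frac{s'}{g'(t')}, \]
contradicting the choice of $(t',s')$. For (c), compare the selected point with the lowest point of $\Pi$. For (d), note that given $s_0$, the number of points with $s\le e^{2B}s_0$ is one plus a Poisson variable of mean $(e^{2B}-1)s_0$. This number therefore has a finite second moment. Given the second coordinates, the first coordinates are IID with a bounded density, and a union bound over pairs finishes the proof.
\end{proof}

Attach to each $x\in\Z^d$ a copy $\Pi_x$ of $\Pi$ and a uniform variable $U_x\in[0,1]$, all independent. Given a system $\cT$, visit its sites in increasing order of $U$. At the site $x$, set $\theta_x:=\sel(\Pi_x,g_x)$, where $g_x(t)$ is obtained from $f_\cT$ by fixing the coordinates already sampled, setting the coordinate $x$ to $t$, and integrating the other coordinates against $\rho$. Denote the result by $\Theta(\cT)$. By Lemma~\ref{lem:select}(a), it has the law of $\theta$ under $\cT$.

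\begin{lemma}\label{lem:sandwich}
Almost surely, for all $\cM$, $W$ and $\cT$ such that $\cT$ extends $(\cM,W)$, and all $x\in W$,
\[ \Theta(\cM^-_W)_x\le\Theta(\cT)_x\le\Theta(\cM^+_W)_x\qquad\text{and}\qquad\Theta(\cT)_x\in\cC(\Pi_x). \]
\end{lemma}
\begin{proof}
Changing $\theta_x$ changes $f_\cT$ by a factor of at most $e^{2B}$, so the last claim follows from Lemma~\ref{lem:select}(c). We prove the upper bound by induction along the order $U$ on $W$. The lower bound is proved in the same way.

Write $\theta:=\Theta(\cT)$, $\theta^+:=\Theta(\cM^+_W)$ and $f^+:=f_{\cM^+_W}$. Let $E$ and $L$ be the sets of sites in $W$ before and after $x$, and assume that $\theta_E\le\theta^+_E$. By Lemma~\ref{lem:holley}, for $t<t'$, $\gamma,\gamma'\in I^L$ and $\zeta\in I^{\Lambda\setminus W}$,
\[ f_\cT(\theta_E,t',\gamma,\zeta)\,f^+(\theta^+_E,t,\gamma')\le f_\cT(\theta_E,t,\gamma\wedge\gamma',\zeta)\,f^+(\theta^+_E,t',\gamma\vee\gamma'). \]
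The four functions theorem~\cite[Theorem 2.1]{kr} states that non-negative functions satisfying $\phi_1(\gamma)\phi_2(\gamma')\le\phi_3(\gamma\wedge\gamma')\phi_4(\gamma\vee\gamma')$ also satisfy $\int\phi_1\int\phi_2\le\int\phi_3\int\phi_4$ under any product measure. Apply it with $\rho^L$. In the resulting inequality, fix the coordinates of $\zeta$ which were sampled before $x$, and integrate over the others. We obtain
\[ g_x(t')\,g^+_x(t)\le g_x(t)\,g^+_x(t'), \]
where $g_x$ and $g^+_x$ are the functions used at $x$ for $\cT$ and $\cM^+_W$. Lemma~\ref{lem:select}(b) now gives $\theta_x\le\theta^+_x$.
\end{proof}

We now sample the spins themselves. For $N=1$, let $\Psi(\cT):=\Theta(\cT)$. For $N\ge2$, let $\theta:=\Theta(\cT)$ and define recursively
\[ \Psi(\cT)_x:=\big(\sin\theta_x\,\Psi(\cT^1[\theta])_x,\ \cos\theta_x\,\Psi(\cT^2[\theta])_x\big). \]
Each of the $2N-1$ nodes of this recursion has its own independent family $(U_x,\Pi_x)_{x\in\Z^d}$, and the same families are used for all systems. Let $\xi_x$ be the collection of all variables attached to $x$. Then $\xi$ is IID, and $\Psi(\cT)$ is a sample from $\cT$ which depends only on $\xi_\Lambda$. The construction commutes with translations.

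The last two lemmas of this section relate the sampling to the magnetization.

\begin{lemma}\label{lem:mag}
The quantity $m:=m_x(\cM,W)$ is non-negative and is non-increasing in $W$. Moreover, suppose that $N\ge2$ and that $\theta$ is a random field with $\Theta(\cM^-_W)\le\theta\le\Theta(\cM^+_W)$ on $W$. Then
\[ \E\,m_x(\cM^j[\theta],W)\le C\sqrt m,\qquad j=1,2. \]
\end{lemma}
\begin{proof}
For $N=1$, the first claim follows from Griffiths' inequalities and~\eqref{eq:freeze}. Let $N\ge2$ and write $\theta^\pm:=\Theta(\cM^\pm_W)$. For $\alpha\in I^W$, define
\[ F_1(\alpha):=\sin\alpha_x\cdot m_x(\cM^1[\alpha],W),\qquad F_2(\alpha):=\cos\alpha_x\cdot m_x(\cM^2[\alpha],W). \]
By Ginibre's inequalities, both are non-negative, $F_1$ is non-decreasing and $F_2$ is non-increasing. Conditioning on the angles and using rotational symmetry, we have
\[ \E F_1(\theta^+)=\av{S_x\cdot e^+}_{\cM^+_W}=m,\qquad \E F_2(\theta^-)=\av{S_x\cdot e^-}_{\cM^-_W}=m. \]
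In particular, $m\ge0$. If $W'\supset W$, then~\eqref{eq:inherit}, \eqref{eq:freeze} and Lemma~\ref{lem:sandwich} give
\[ m_x(\cM,W')\le\E F_1\big(\Theta(\cM^+_{W'})|_W\big)\le\E F_1(\theta^+)=m. \]
Finally, for every $\delta>0$,
\[ m_x(\cM^1[\theta],W)\le\1_{\{\sin\theta^-_x\le\delta\}}+\frac{F_1(\theta^+)}\delta,\qquad
m_x(\cM^2[\theta],W)\le\1_{\{\cos\theta^+_x\le\delta\}}+\frac{F_2(\theta^-)}\delta. \]
The variables $\theta^\pm_x$ have densities at most $e^{2B}$ with respect to $\rho$. Both expectations are thus at most $C\delta+m/\delta$, and we optimize over $\delta$.
\end{proof}

\begin{lemma}\label{lem:agree}
For $x\in W$,
\[ \P\big(\Theta(\cM^+_W)_x\ne\Theta(\cM^-_W)_x\big)\le C\,m_x(\cM,W)^{1/4}. \]
\end{lemma}
\begin{proof}
Write $m$ and $\theta^\pm$ as before. For $N=1$, the probability equals $m$. Let $N\ge2$, let $v:=(e^+-e^-)/\sqrt2$, and let $\tau$ be the reflection in the hyperplane $v^\perp$. Since $\tau$ exchanges $e^+$ and $e^-$, it maps a sample $S$ of $\cM^+_W$ to a sample of $\cM^-_W$.

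Let $\sigma_y$ be the sign of $S_y\cdot v$, and let $\hat S_y$ be whichever of $S_y$ and $\tau S_y$ has non-negative inner product with $v$. Given $\hat S$, the signs form an Ising model with non-negative couplings $K_{yz}(\hat S_y\cdot v)(\hat S_z\cdot v)$ and non-negative fields $b^W_y(\hat S_y\cdot v)/\sqrt2$. Hence $M:=\E[\sigma_x\mid\hat S]\in[0,1]$. Since $\E[S_x\cdot e^-]=0$ by symmetry,
\[ \E\big[|S_x\cdot v|\,M\big]=\E[S_x\cdot v]=m/\sqrt2. \]
The density of $S_x$ is at most $e^{2B}$, so that $\P(|S_x\cdot v|\le\delta)\le C\delta$. Thus $\E M\le C\delta+m/\delta$ for all $\delta>0$, which gives $\E M\le C\sqrt m$. Writing $\theta(s)$ for the angle of a unit vector $s$, we deduce that
\[ \E[\theta^+_x-\theta^-_x]=\E[\theta(S_x)-\theta(\tau S_x)]=\E\big[M\,(\theta(\hat S_x)-\theta(\tau\hat S_x))\big]\le C\sqrt m. \]
By Lemma~\ref{lem:sandwich}, $\theta^-_x\le\theta^+_x$ and both lie in $\cC(\Pi_x)$. Markov's inequality and Lemma~\ref{lem:select}(d) now yield $\P(\theta^+_x\ne\theta^-_x)\le C\delta+C\sqrt m/\delta$. Optimizing over $\delta$ completes the proof.
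\end{proof}

\section{Finitary coding}\label{sec:coding}

We first show that a finitary coding rules out magnetization (Section~\ref{sec:necessary}). We then construct the coding (Section~\ref{sec:construct}), specialize to the plane (Section~\ref{sec:plane}), and treat the magnetized case (Section~\ref{sec:ordered}).

We use two simple facts. First, since $J$ is summable,
\[ D_n:=\sum_{x\in\Lambda_n}\sum_{y\notin\Lambda_n}J_{xy}=o(n^d). \]
The densities on $\Lambda_n$ under any two boundary conditions differ by a factor of at most $e^{4D_n}$, and so do the marginals on $\Lambda_n$ of any two Gibbs measures. Second, the conditional densities are continuous in the boundary condition, so every weak limit point $\mu$ of $(\mu^+_{\Lambda_n})$ is a Gibbs measure. As $\mu^+_\Lambda$ is the measure of the system $\cJ^+_\Lambda$, the monotonicity in Lemma~\ref{lem:mag} gives
\begin{equation}\label{eq:limit-mag}
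\mu(S_x\cdot e_1)=m_*\qquad\text{for all }x\in\Z^d.
\end{equation}

\subsection{No finitary coding in the presence of magnetization}\label{sec:necessary}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (ii)$\Rightarrow$(iii)$\Rightarrow$(i)]
Let $X$ be a finitary factor of IID whose law $\nu$ is a Gibbs measure, and let $\nu'$ be any translation-invariant Gibbs measure. Let $\phi$ be a $[0,1]$-valued function of the spins in $\Lambda_k$, and let $\eps>0$. Define $\psi$ to be $\phi(X)$ if the coding radii of all sites in $\Lambda_k$ are at most $r$, and to be $1$ otherwise. Then $\psi\ge\phi(X)$, and $\psi$ depends only on the inputs in $\Lambda_{k+r}$. Fix $r$ so large that $\E\psi\le\nu(\phi)+\eps$.

Let $A_n$ be the average of the translates of $\phi$ by the elements of $\Lambda_{n-k}$. The translates of $\psi$ split into finitely many families of independent variables, so Hoeffding's inequality gives
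\[ \nu\big(A_n\ge\nu(\phi)+2\eps\big)\le e^{-cn^d} \]
for some $c>0$ and all large $n$. This event depends only on the spins in $\Lambda_n$, so its $\nu'$-probability is at most $e^{4D_n-cn^d}\to0$. Since $\nu'(A_n)=\nu'(\phi)$, we get $\nu'(\phi)\le\nu(\phi)+2\eps$. Letting $\eps\to0$, and applying the result also to $1-\phi$, we conclude that $\nu'=\nu$. This proves (iii).

By~\eqref{eq:limit-mag}, averaging the translates of $\mu$ over large boxes and passing to a subsequential limit gives a translation-invariant Gibbs measure under which $S_0\cdot e_1$ has mean $m_*$. Its image under $S\mapsto-S$ is a translation-invariant Gibbs measure with mean $-m_*$. Hence (iii) implies (i).
\end{proof}

\subsection{The unmagnetized case (Theorems~\ref{thm:main} and~\ref{thm:tails})}\label{sec:construct}

Let $\ell(N):=\min\{N,3\}$ be the number of levels in the recursion defining $\Psi$. We use one window for each level.

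\begin{prop}\label{prop:local}
Let $\cM=(V,K,b)$ be a ferromagnet with $N\le4$ components, let $\ell:=\ell(N)$, and let $\{x\}=W_0\subset W_1\subset\dots\subset W_\ell$ be finite subsets of $V$. There is an event $\cG$, determined by $\xi_{W_\ell}$, on which $\Psi(\cT)_x$ takes the same value for all systems $\cT$ extending $(\cM,W_\ell)$. It satisfies
\[ \P(\cG^c)\le C\sum_{i=1}^\ell\sum_{y\in W_{i-1}}m_y(\cM,W_i)^{2^{-\ell-1}}, \]
where $C$ depends only on $B$.
\end{prop}
\begin{proof}
Let $\theta:=\Theta(\cM^+_{W_\ell})$, and let $\cG_0$ be the event that $\theta=\Theta(\cM^-_{W_\ell})$ on $W_{\ell-1}$. By Lemma~\ref{lem:agree},
\[ \P(\cG_0^c)\le C\sum_{y\in W_{\ell-1}}m_y(\cM,W_\ell)^{1/4}. \]
On $\cG_0$, Lemma~\ref{lem:sandwich} shows that $\Theta(\cT)=\theta$ on $W_{\ell-1}$ for every $\cT$ extending $(\cM,W_\ell)$. For $N=1$, we may thus take $\cG:=\cG_0$.

For $N\ge2$ we use induction on $N$. Restrict $\cM$ to the vertex set $W_\ell$, and consider the ferromagnets $\cM^j[\theta]$, $j=1,2$. Note that $\ell_j:=\ell(N_j)\le\ell-1$. Let $\cG_j$ be the event given by the induction hypothesis for $\cM^j[\theta]$ and the windows $W_0,\dots,W_{\ell_j}$, defined using the randomness of the $j$-th branch of the recursion. Set
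\[ \cG:=\cG_0\cap\cG_1\cap\cG_2. \]
This definition is jointly measurable in $\xi_{W_\ell}$ and the parameters of $\cM$.

Suppose that $\cG$ occurs and that $\cT$ extends $(\cM,W_\ell)$. By~\eqref{eq:inherit}, the system $\cT^j[\Theta(\cT)]$ extends $(\cM^j[\theta],W_{\ell_j})$. On $\cG_j$, its sample at $x$ therefore does not depend on $\cT$. Since also $\Theta(\cT)_x=\theta_x$, the value $\Psi(\cT)_x$ does not depend on $\cT$.

The randomness of the two branches is independent of $\theta$. Conditioning on $\theta$, and then applying the induction hypothesis and Jensen's inequality, we get
\[ \P(\cG_j^c)\le C\sum_{i=1}^{\ell_j}\sum_{y\in W_{i-1}}\big(\E\,m_y(\cM^j[\theta],W_i)\big)^{2^{-\ell_j-1}}. \]
By Lemma~\ref{lem:sandwich}, $\Theta(\cM^-_{W_i})\le\theta\le\Theta(\cM^+_{W_i})$ on $W_i$. Hence Lemma~\ref{lem:mag} bounds each expectation by $C\,m_y(\cM,W_i)^{1/2}$. As magnetizations lie in $[0,1]$ and $2^{-\ell_j-2}\ge2^{-\ell-1}$, the bound follows.
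\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii)]
Given $x\in\Z^d$ and positive integers $n_1,\dots,n_\ell$, apply Proposition~\ref{prop:local} to $\cJ$ with $W_i:=x+\Lambda_{n_1+\dots+n_i}$. Let $R_x$ be the least value of $n_1+\dots+n_\ell$ over all tuples for which the resulting event occurs. Then $\{R_x\le n\}$ is determined by $\xi_{x+\Lambda_n}$. For $y\in W_{i-1}$ we have $y+\Lambda_{n_i}\subset W_i$, and hence $m_y(\cJ,W_i)\le m_{n_i}$. Therefore
\begin{equation}\label{eq:radius}
\P(R_x>n_1+\dots+n_\ell)\le C\sum_{i=1}^\ell|\Lambda_{n_1+\dots+n_{i-1}}|\,m_{n_i}^{1/16}.
\end{equation}
If $m_*=0$, we can make the right-hand side arbitrarily small by choosing $n_1,\dots,n_\ell$ in turn. Thus $R_x<\infty$ almost surely, and we may define
\[ X_x:=\Psi\big(\cJ^+_{x+\Lambda_{R_x}}\big)_x. \]
This is a finitary factor of $\xi$ with coding radius $R_0$. By the proposition, $\Psi(\cJ^+_{\Lambda_n})_x=X_x$ as soon as $\Lambda_n\supset x+\Lambda_{R_x}$. The law of $X$ is therefore the limit of $\mu^+_{\Lambda_n}$, and so it is a Gibbs measure.
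\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
In the exponential case, take $n_i:=\lfloor n/3\rfloor$ for all $i$ in~\eqref{eq:radius}. If $m_n=O(n^{-a})$, fix an integer $A\ge16(d+1)/a$ and take $n_i:=k^{A^{i-1}}$. The first term in~\eqref{eq:radius} is then $O(k^{-a/16})$. Each later term is $O(n_{i-1}^{d-aA/16})=O(1/k)$. Hence $\P(R_0>3k^{A^2})=O(k^{-a/16}+k^{-1})$.
\end{proof}

\subsection{Two dimensions (Corollary~\ref{cor:plane})}\label{sec:plane}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
For the first claim, it suffices to show that $m_n$ decays polynomially. Given all spin coordinates but the first two, the directions of the first two form an XY system whose couplings and fields are at most the original ones. By Ginibre's inequalities, we may therefore assume that $N=2$. We use the method of McBryan and Spencer~\cite{mcs}. Let $(a_x)$ be real and supported in $\Lambda_n$. Shifting each angle $\varphi_x$ to $\varphi_x+ia_x$ in the integral for $\mu^+_{\Lambda_n}(e^{i\varphi_0})$ and taking absolute values gives
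\[ m_n\le\exp\Big(-a_0+\sum_{\{x,y\}}J_{xy}\big(\cosh(a_x-a_y)-1\big)\Big). \]
Take $a_x:=\eps\max\{0,\log\frac{n+1}{\|x\|_\infty+1}\}$ with $\eps\in(0,1)$. Since $J$ has finite range, the sum is at most $C_J\eps^2\log(n+2)$. For small $\eps$, this gives $m_n=O(n^{-\eps/2})$.

For the second claim, we use~\cite[Theorem 1]{el}: when $\beta\ge\beta_c$, the infinite-volume free state of the nearest-neighbor XY model satisfies $\E[S_0\cdot S_x]\ge1/(8|x|)$ for $x\neq0$. This state is translation invariant, so it is the measure in question, and $\E S_0=0$. Consider any finitary coding of it, with radii $(R_x)$. Set $p:=\P(R_0>n)$, $\tilde S_x:=S_x\1_{\{R_x\le n\}}$ and $z:=(2n+1,0)$. Then $\tilde S_0$ and $\tilde S_z$ are independent, and $|\E\tilde S_0|\le p$. Hence
\[ \frac1{8(2n+1)}\le\E[S_0\cdot S_z]\le|\E\tilde S_0|^2+2p\le3p.\qedhere \]
\end{proof}

\subsection{The magnetized case (Theorem~\ref{thm:ordered})}\label{sec:ordered}

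Let $\cM$ be a ferromagnet on $\Z^d$, and set $m_x(\cM):=\inf_Wm_x(\cM,W)$. Call $\cM$ \textbf{unmagnetized} if $m_x(\cM)=0$ for all $x$. We use three limits as $\Lambda\uparrow\Z^d$.
\begin{itemize}
\item By Lemma~\ref{lem:sandwich}, $\Theta(\cM^+_\Lambda)_x$ is non-increasing in $\Lambda$ and takes values in a finite set. It is thus eventually constant, and we denote the limit by $\Theta(\cM)_x$.
\item If $\cM$ is unmagnetized, choose the windows in Proposition~\ref{prop:local} one after the other, as before. We find that almost surely each $x$ lies in a finite set $W$ such that all systems extending $(\cM,W)$ have the same sample at $x$. We denote this sample by $\Psi(\cM)_x$. It is the eventual value of $\Psi(\cM^+_\Lambda)_x$.
\item If $N\le2$, then by~\eqref{eq:freeze}, the expectation of each basic observable under $\cM^+_\Lambda$ converges. These expectations determine the law (for $N=2$, the corresponding sines have mean zero by symmetry). Thus there is a weak limit $\mu^+_\cM$.
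\end{itemize}
The first two limits do not depend on the exhaustion, so they commute with simultaneous translations of $\cM$ and $\xi$.

\begin{lemma}\label{lem:decompose}
Let $\cM$ be a ferromagnet on $\Z^d$ with $N\ge2$ components, and let $\theta:=\Theta(\cM)$. Suppose that $\cM^2[\theta]$ is almost surely unmagnetized. Then the measures of $\cM^+_{\Lambda_n}$ converge weakly to the law of
\[ \big(\sin\theta_x\,u_x,\ \cos\theta_x\,\Psi(\cM^2[\theta])_x\big)_{x\in\Z^d}, \]
where, given $\theta$ and $\Psi(\cM^2[\theta])$, the field $u$ has law $\mu^+_{\cM^1[\theta]}$.
\end{lemma}
\begin{proof}
Let $\theta^n:=\Theta(\cM^+_{\Lambda_n})$ and $\cT^j_n:=(\cM^+_{\Lambda_n})^j[\theta^n]$. Condition on the randomness used for $\Theta$. The samples of $\cT^1_n$ and $\cT^2_n$ are then independent, so we may treat them separately.

Fix a finite $W$. For large $n$ we have $\theta^n=\theta$ on $W$, so that $\cT^j_n$ extends $(\cM^j[\theta],W)$. As $W$ is arbitrary, $\Psi(\cT^2_n)$ converges pointwise to $\Psi(\cM^2[\theta])$ almost surely. Write $\cN:=\cM^1[\theta]$. Since $\theta^n\ge\theta$ on $\Lambda_n$, the parameters of $\cT^1_n$ are at least those of $\cN^+_{\Lambda_n}$. Together with~\eqref{eq:freeze}, this gives
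\[ \av{O}_{\cN^+_{\Lambda_n}}\le\av{O}_{\cT^1_n}\le\av{O}_{\cN^+_W} \]
for every basic $O$ supported in $W$ and all large $n$. Letting $n\to\infty$ and then $W\uparrow\Z^d$ shows that the measures of $\cT^1_n$ converge to $\mu^+_\cN$.
\end{proof}

The next lemma verifies the assumption of the previous one. A magnetization orthogonal to $e_1$ would combine with $m_*e_1$ into a vector of length greater than $m_*$, and a free energy comparison shows that this is impossible.

\begin{lemma}\label{lem:transverse}
Let $\mu$ be a weak limit point of $(\mu^+_{\Lambda_n})$. Let $P$ be the projection of $\R^N$ onto one or two coordinates, not including the first, and set $r_x:=|PS_x|$. Suppose that the law of $r$ under $\mu$ is translation invariant. Then the ferromagnet
\[ \cR:=\Big(\Z^d,\ J_{xy}r_xr_y,\ r_x\sum_{y\notin W}J_{xy}\Big), \]
with $\operatorname{rank}P$ components, is $\mu$-almost surely unmagnetized.
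\end{lemma}
\begin{proof}
Set $q:=\mu(r_0\,m_0(\cR))$. Since $r_0>0$ almost surely and $r$ is translation invariant, it suffices to show that $q=0$. Suppose that $q>0$. Let $e$ be the first basis vector in the range of $P$, and set $v:=m_*e_1+qe$. For $t>0$, define
\[ L_n:=\log\mu\Big(\exp\Big(t\sum_{x\in\Lambda_n}v\cdot S_x\Big)\Big). \]

Let $\cF$ be generated by $r$, by $(S_x-PS_x)_{x}$, and by the spins outside $\Lambda_n$. Given $\cF$, the weight of the directions $(PS_x/r_x)_{x\in\Lambda_n}$ differs from that of $\cR^+_{\Lambda_n}$ only in its boundary terms. The two densities are thus within a factor $e^{4D_n}$ of each other. Jensen's inequality under $\cR^+_{\Lambda_n}$ gives
\[ \mu\Big(\exp\Big(t\sum_{x\in\Lambda_n}v\cdot S_x\Big)\,\Big|\,\cF\Big)\ge\exp\Big(-4D_n+t\sum_{x\in\Lambda_n}\big(m_*\,S_x\cdot e_1+q\,r_x\,m_x(\cR)\big)\Big). \]
Taking expectations, and using Jensen's inequality again together with~\eqref{eq:limit-mag}, we get
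\[ L_n\ge t|v|^2|\Lambda_n|-4D_n. \]

For an upper bound, set $h:=t|v|$, and let $\cJ_h$ be obtained from $\cJ$ by adding $h$ to every $b^W_x$. This is a ferromagnet, with $B+h$ in place of $B$. Compare $\mu$ with the measure having the constant boundary condition $v/|v|$, and rotate this vector to $e_1$. By convexity of the logarithmic moment generating function,
\[ L_n\le4D_n+\log\mu^+_{\Lambda_n}\Big(\exp\Big(h\sum_{x\in\Lambda_n}S_x\cdot e_1\Big)\Big)\le4D_n+h\sum_{x\in\Lambda_n}m_x(\cJ_h,\Lambda_n). \]
By Lemma~\ref{lem:mag}, each term with $x\in\Lambda_{n-k}$ is at most $m_0(\cJ_h,\Lambda_k)$. Dividing the two bounds by $h|\Lambda_n|$ and letting $n\to\infty$, we obtain $|v|\le m_0(\cJ_h,\Lambda_k)$. Now let $t\to0$ and then $k\to\infty$. This gives $\sqrt{m_*^2+q^2}\le m_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Let $\mu$ be a weak limit point of $(\mu^+_{\Lambda_n})$. Its angle field has the law of $\theta:=\Theta(\cJ)$, which is translation invariant. Lemma~\ref{lem:transverse}, applied to the projection onto the second block, shows that $\cJ^2[\theta]$ is almost surely unmagnetized. Set $w:=\Psi(\cJ^2[\theta])$ and $\cN:=\cJ^1[\theta]$. By Lemma~\ref{lem:decompose}, the measures $\mu^+_{\Lambda_n}$ converge to the law $\mu^+$ of $(\sin\theta\,u,\cos\theta\,w)$, where $u$ has conditional law $\mu^+_\cN$. It remains to produce such a field $u$ equivariantly from $\theta$ and the randomness of the first branch.

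If $N=2$, then $\cN$ has one component, and we take $u:=\Theta(\cN)$.

If $N\in\{3,4\}$, then $\cN$ has two components. Given $\theta$, the field $\theta':=\Theta(\cN)$ has the law of the angle field under $\mu^+_\cN$. Hence, under $\mu^+$, the field $(|S_x\cdot e_2|)_x$ has the law of $(\sin\theta_x\cos\theta'_x)_x$, which is translation invariant. Lemma~\ref{lem:transverse}, applied to the projection onto the second coordinate, shows that $\cN^2[\theta']$ is almost surely unmagnetized. Applying Lemma~\ref{lem:decompose} to $\cN$, conditionally on $\theta$, we see that
\[ u_x:=\big(\sin\theta'_x\,\Theta(\cN^1[\theta'])_x,\ \cos\theta'_x\,\Psi(\cN^2[\theta'])_x\big) \]
has conditional law $\mu^+_\cN$.

In both cases, every step is a measurable function of $\xi$ which commutes with translations. Thus $\mu^+$ is a factor of IID.
\end{proof}

\end{document}
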